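\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof of the discrete correlation bounds for generalized Rudin-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One test of whether a deterministic sequence is pseudorandom is to compare it with its own shifts. Mauduit and S\'ark\"ozy~\cite{MS97,MS98} developed this test for binary sequences, and showed that the Rudin-Shapiro sequence passes it in order two when the shift is small compared with the length. Grant, Shallit and Stoll~\cite{GSS09} considered a version for $k\geq 2$ symbols, which records only whether symbols agree. Write $\N=\{0,1,2,\ldots\}$, and let $x=x_0x_1\cdots$ be a word over $\{0,1,\ldots,k-1\}$. Put
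$$
\delta(i_1,\ldots,i_m)=\begin{cases}0,&\text{if } x_{i_1}=\cdots=x_{i_m};\\ 1,&\text{otherwise,}\end{cases}
$$
and, for $\vr=(r_1,\ldots,r_m)\in\N^m$ with $r_1<\cdots<r_m$,
\begin{equation}\label{cr}
C_{\vr}=\liminf_{N\to\infty}\frac1N\sum_{0\leq n<N}\delta(n+r_1,\ldots,n+r_m).
\end{equation}
A uniformly random word has $C_{\vr}=1-1/k^{m-1}$ almost surely. It is shown in~\cite{GSS09} that no word stays a fixed amount above this value for all large $\vr$. The main theorem of that paper~\cite[Theorem~3.1]{GSS09} is that, for $m=2$ and $k$ prime, \textit{generalized Rudin-Shapiro sequences} attain the value with a small error:
\begin{equation}\label{gss}
\sum_{0\leq n<N}\delta(n+r_1,n+r_2)=\left(1-\frac1k\right)N+O_k\left(r\log\frac Nr+r_2\right),\qquad r=r_2-r_1.
\end{equation}
The original proof is an induction on $r$ for twisted exponential sums, which Tahay~\cite{Ta20} extended to prime powers. The simplest earlier proof that we know is due to Marcovici, Stoll and Tahay~\cite[Section~3]{MST20}. They locate the highest digit in which $n$ and $n+r$ differ and vary the digit above it. This gives a \textit{fibre} of $k$ integers, on which the difference of the two symbols is equidistributed. They then run through the base-$k$ expansion of $N$ to find enough fibres contained in $[0,N)$, obtain a lower bound for the frequency of each difference, and deduce the upper bound by summing over the differences. Their error term is stated as $O_k(r\log N)$, although their count can be made to give $\log(N/r)$.

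Our aim is to prove~\eqref{gss} in one page. We sort the integers $n$ by the largest power of $k$ that divides one of $n+1,\ldots,n+r$. This partitions $\N$ into arithmetic progressions, and each progression contributes less than $2$ to the error, wherever the sum starts and stops. It only remains to count the progressions. The cancellation we use is that of~\cite{MST20}, and our progressions are unions of their fibres. The simplification is that the count of fibres, the digits of $N$ and the passage through one-sided bounds all disappear. The idea of splitting $\N$ into progressions adapted to a shift goes back to B\'esineau's work~\cite{Be72} on the sum of digits, as does its use in coprime bases; see also Kim~\cite{Ki99}.

Progressions with coprime moduli intersect in progressions. Hence the same argument gives the companion theorem for squarefree $k$~\cite[Theorem~3.3]{GSS09}, with a better error term. If $k$ has $d\geq2$ prime factors and the shifts are fixed, we get $O((\log N)^d)$, in place of $O(N^{d/(d+1)})$ in~\cite{GSS09} and $O(N^{1-1/d}\log N)$ for the product construction in~\cite[Theorem~5]{Ta20}. We also include a short proof of the general upper bound. We do not revisit the results of~\cite{GSS09} on local correlations. None of our proofs relies on a result from the papers cited.

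\medskip

Section~\ref{general} states the general bound, and Section~\ref{grs} defines the sequences and states the estimates for them. Sections~\ref{pfgeneral}, \ref{pfmain} and~\ref{pfsquarefree} contain the proofs of Theorems~\ref{upper}, \ref{main} and~\ref{squarefree}, in that order. The proof of the main theorem, in Section~\ref{pfmain}, is independent of the other two.

\section{A general bound for the discrete correlation}\label{general}

Translating all entries of $\vr$ by the same amount changes the sum in~\eqref{cr} by a bounded quantity, and so leaves $C_{\vr}$ unchanged. We may therefore restrict attention to \textit{normalized} vectors, those with $0=r_1<r_2<\cdots<r_m$. The following is~\cite[Theorem~2.3]{GSS09}.

\begin{thm}\label{upper}
Let $m\geq2$ and let $\|\cdot\|$ be a norm on $\mathbb{R}^m$. Every infinite word on $k$ symbols satisfies
$$
\lim_{\lambda\to\infty}\ \inf\left\{C_{\vr}:\ \vr\in\N^m\text{ normalized},\ \|\vr\|\geq\lambda\right\}\leq 1-\frac1{k^{m-1}}.
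$$
\end{thm}

The sequences of the next section have $C_{(0,r)}=1-1/k$ for every $r\geq1$, so they give equality for $m=2$.

\section{Generalized Rudin-Shapiro sequences}\label{grs}

We use the definition of~\cite{GSS09}.

\begin{defn}\label{def}
A function $g:\{0,\ldots,k-1\}\times\mathbb{Z}\to\mathbb{Z}$ is \textit{admissible} for the base $k$ if $g(j,n)$ has period $k$ in $n$ and, whenever $0\leq j<j'<k$, the numbers
$$g(j',n)-g(j,n),\qquad 0\leq n<k,$$
form a complete residue system modulo $k$. Suppose that $g$ is admissible and that $a:\N\to\mathbb{Z}$ satisfies
\begin{equation}\label{rec}
a(kn+j)=a(n)+g(j,n),\qquad n\geq1,\quad 0\leq j<k,
\end{equation}
with arbitrary initial values $a(0),\ldots,a(k-1)$. The word $x_n=a(n)\bmod k$ is then called a \textit{generalized Rudin-Shapiro sequence}.
\end{defn}

\textbf{Example:} For prime $k$ the function $g(j,n)=j\cdot(n\bmod k)$ is admissible, and gives the sequences of Queff\'elec~\cite{Qu87}. For $k=2$ and $a(0)=a(1)=0$ we get the classical case, in which $a(n)$ counts the blocks $11$ in the binary expansion of $n$. Here the progressions $n=2^s-1+2^{s+1}\ell$, one for each $s\geq0$, partition $\N$. On each of them
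$$a(n+1)-a(n)=(\ell\bmod 2)-\max(s-1,0),$$
so $\delta(n,n+1)$ alternates between $0$ and $1$. Our proof carries this picture over to every $k$, $g$ and shift.

\medskip

Given $0\leq r_1<r_2$, we write from now on
$$r=r_2-r_1,\qquad E(N)=\sum_{0\leq n<N}\delta(n+r_1,n+r_2)-\left(1-\frac1k\right)N.$$

\begin{thm}\label{main}
For every generalized Rudin-Shapiro sequence on $k$ symbols and all $N\geq r$,
$$|E(N)|\leq 2kr\left(2+\log_k\frac Nr\right).$$
\end{thm}

Since $r\leq r_2$, this contains~\eqref{gss}. (For $N<r$ we have $|E(N)|<r$ trivially.) The bound does not depend on $r_1$, and $k$ need not be prime, provided that an admissible function exists.

\begin{cor}
For these sequences, $E(N)=o(N)$ whenever $r_2-r_1=o(N)$.
\end{cor}

Now let $k=p_1\cdots p_d$ be a product of $d\geq2$ distinct primes. For each $i$, let $a_i$ satisfy~\eqref{rec} in base $p_i$, with a function $g_i$ admissible for that base. The construction of~\cite{GSS09} for this alphabet is
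\begin{equation}\label{product}
x_n=a(n)\bmod k,\qquad a(n)=\sum_{i=1}^d c_ia_i(n),\qquad c_i=p_1\cdots p_{i-1},
\end{equation}
where $c_1=1$.

\begin{thm}\label{squarefree}
For the word~\eqref{product} and all $N\geq r$, we have both
$$E(N)=O_k\left(\left(r\log\frac{2N}r\right)^{d}\right)\qquad\text{and}\qquad E(N)=O_k\left(rN^{1-1/d}\right).$$
\end{thm}

The error term in~\cite[Theorem~3.3]{GSS09} is, for $0<\gamma<1$ and $N\to\infty$,
$$O_k\left(rN^{1-\gamma/d}+rN^{1-\gamma}\log\frac{N^{\gamma/d}}{r}+N^\gamma+r_1\right).$$
Our second bound is at most the first of these four terms, whatever the value of $\gamma$.

\begin{cor}
For the word~\eqref{product}, $E(N)=o(N)$ whenever $r_2-r_1=o(N^{1/d})$.
\end{cor}

\section{Proof of Theorem~\ref{upper}}\label{pfgeneral}

As in~\cite{GSS09}, we count in a sliding window; the argument is of the kind used for Plotkin's bound~\cite{Pl60}. Spacing out the positions of the window lets us avoid any separate treatment of short vectors.

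Fix $\lambda$. By the equivalence of norms, there is an integer $L\geq1$ such that every vector with an entry at least $L$ has norm at least $\lambda$. Fix also $w\geq m$. For a given $n$, suppose that the symbol $c$ occurs $b_c$ times at the $w$ positions $n,n+L,\ldots,n+(w-1)L$. Among the $w^m$ ordered $m$-tuples of these positions, repetitions allowed, the number that carry a single symbol is $\sum_c b_c^m\geq w^m/k^{m-1}$, by convexity. Each set of $m$ positions that carries more than one symbol accounts for $m!$ of the other tuples. Thus
$$\sum_{0\leq i_1<\cdots<i_m<w}\delta(n+i_1L,\ldots,n+i_mL)\leq\frac{w^m}{m!}\left(1-\frac1{k^{m-1}}\right).$$
Average over $n<N$ and let $N\to\infty$. A sum of lower limits is at most the lower limit of the sum, so one of the $\binom wm$ vectors $\vr=(i_1L,\ldots,i_mL)$ satisfies
$$C_{\vr}\leq\frac{w^m}{w(w-1)\cdots(w-m+1)}\left(1-\frac1{k^{m-1}}\right).$$
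After normalization its last entry is at least $L$, so its norm is at least $\lambda$. Letting $w\to\infty$ shows that the infimum in the theorem is at most $1-1/k^{m-1}$ for every $\lambda$. The infimum is nondecreasing in $\lambda$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{main}}\label{pfmain}

Put $\Delta(n)=a(n+r)-a(n)$. Then $E(N)$ is the sum over the interval $I=[r_1,r_1+N)$ of
$$\varepsilon(n)=\begin{cases}1/k-1,&\text{if } k\mid\Delta(n);\\ 1/k,&\text{otherwise.}\end{cases}$$

Define the \textit{level} of $n\in\N$ to be the largest power $q\in\{1,k,k^2,\ldots\}$ that divides one of $n+1,\ldots,n+r$. Whether $n$ has level $q$ depends only on $n\bmod kq$. So the integers of level $q$ form a union of progressions
$$\{t+kq\ell:\ \ell\geq0\},\qquad 0\leq t<kq,$$
which we call the \textit{classes} of level $q$. The classes of all levels together partition $\N$. For a class as displayed, the interval $(t,t+r]$ contains a multiple of $q$ but does not contain $kq$. Hence
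\begin{equation}\label{straddle}
t<uq\leq t+r<kq\qquad\text{for some } u\in\{1,\ldots,k-1\}.
\end{equation}
In particular, \textit{there are at most $(k-1)r$ classes of level $q$, and none unless $q>r/k$.}

Call a sequence of integers \textit{$k$-balanced} if it has period $k$ and takes every residue modulo~$k$.

\begin{lem}\label{balanced}
For every class, the sequence $(\Delta(t+kq\ell))_{\ell\geq1}$ is $k$-balanced.
\end{lem}

\begin{proof}
Write $q=k^s$. The function $h(n)=g(n\bmod k,\lfloor n/k\rfloor)$ has period $k^2$, so $H(n)=\sum_{0\leq i<s}h(\lfloor n/k^i\rfloor)$ has period $kq$. Applying~\eqref{rec} $s$ times gives $a(n)=a(\lfloor n/q\rfloor)+H(n)$ for $n\geq q$. Put $j=\lfloor t/q\rfloor$ and $j'=\lfloor(t+r)/q\rfloor$, so that $0\leq j<j'<k$ by~\eqref{straddle}. For $\ell\geq1$, one more application of~\eqref{rec} gives
\begin{align*}
\Delta(t+kq\ell)&=a(k\ell+j')-a(k\ell+j)+H(t+r)-H(t)\\
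&=g(j',\ell)-g(j,\ell)+H(t+r)-H(t).
\end{align*}
This is $k$-balanced because $g$ is admissible.
\end{proof}

It follows that every class $P$ satisfies
\begin{equation}\label{two}
\Big|\sum_{n\in P\cap I}\varepsilon(n)\Big|<2.
\end{equation}
Indeed, the term with $\ell=0$, if present, has modulus less than $1$. Among the other terms, any $k$ consecutive ones sum to zero. After removing such groups we are left with fewer than $k$ terms, of which at most one is negative, and their sum lies in $(-1,1)$.

There are at most $2+\log_k(N/r)$ powers of $k$ in $(r/k,N]$, and each is the level of at most $(k-1)r$ classes. If the level of $n$ exceeds $N$, then one of $n+1,\ldots,n+r$ is divisible by the least power of $k$ above $N$; this happens for at most $r$ integers $n\in I$. Therefore
$$|E(N)|\leq 2(k-1)r\left(2+\log_k\frac Nr\right)+r\leq 2kr\left(2+\log_k\frac Nr\right),$$
which proves the theorem. \qed

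\section{Proof of Theorem~\ref{squarefree}}\label{pfsquarefree}

Define $\Delta$, $\varepsilon$ and $I$ as before, now for the function $a$ in~\eqref{product}, and put $\Delta_i(n)=a_i(n+r)-a_i(n)$. Choose one class in each base $p_i$, say with modulus $M_i$. By the Chinese remainder theorem, these $d$ classes intersect in a progression
$$P=\{t+M\ell:\ \ell\geq0\},\qquad M=M_1\cdots M_d,\quad 0\leq t<M.$$
We call $P$ a \textit{cell}. The cells partition $\N$.

The term $t+M\ell$ has index $\lfloor t/M_i\rfloor+(M/M_i)\ell$ in the $i$-th class, and $M/M_i$ is prime to~$p_i$. By Lemma~\ref{balanced}, the sequence $\varphi_i(\ell)=\Delta_i(t+M\ell)$, $\ell\geq1$, is therefore $p_i$-balanced. We claim that
$$\varphi(\ell)=\Delta(t+M\ell)=\sum_{i=1}^d c_i\varphi_i(\ell),\qquad\ell\geq1,$$
is $k$-balanced. It has period $k$. If $\ell\not\equiv\ell'\pmod k$, take the least $i$ with $\ell\not\equiv\ell'\pmod{p_i}$. In $\varphi(\ell)-\varphi(\ell')$ the terms before the $i$-th vanish, those after it are divisible by $c_ip_i$, and the $i$-th is not divisible by $c_ip_i$. Since $c_ip_i$ divides $k$, we get $\varphi(\ell)\not\equiv\varphi(\ell')\pmod k$. This proves the claim, and so~\eqref{two} holds for every cell.

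Let $Q\geq r$ be real. Counting classes as in Section~\ref{pfmain}, we see that the number of cells whose $d$ levels are all at most $Q$ does not exceed
$$\prod_{i=1}^d(p_i-1)r\left(2+\log_{p_i}\frac Qr\right)\leq kr^d\left(2+\log_2\frac Qr\right)^d.$$
The integers whose level in base $p_i$ exceeds $Q$ lie in $r$ residue classes modulo the least power of $p_i$ above $Q$. At most $r(N/Q+1)$ of them belong to $I$. Hence
\begin{equation}\label{Q}
|E(N)|\leq 2kr^d\left(2+\log_2\frac Qr\right)^d+dr\left(\frac NQ+1\right).
\end{equation}

Taking $Q=N$ gives the first bound of the theorem. The second is trivial if $r>N^{1/d}$, because $|E(N)|\leq N$. Otherwise take $Q=N^{1/d}$ and put $y=Q/r\geq1$. As $d\geq2$, we have $(2+\log_2y)^d=O_d(y^{d-1})$. Both terms of~\eqref{Q} are then $O_k(rQ^{d-1})=O_k(rN^{1-1/d})$, as required. \qed

\end{document}
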